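# The symmetry groups of all deautonomized QRT maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carstea, Dzhamay and Takenawa deautonomized one QRT map along a smooth fibre and proved that the resulting elliptic difference Painlevé equation has symmetry group $\widetilde W(D_6^{(1)})$. We solve the same problem for every non-torsion Mordell–Weil translation of a rational elliptic surface and every fibre. For a smooth fibre exactly 40 types of families occur. The full symmetry group is the affine isometry group of an explicit lattice, extended in 11 cases by an explicit finite abelian group.

## 1. Introduction

### 1.1 Setting

Let $X$ be a complex rational elliptic surface with zero section $O$, and let $\varphi$ be the translation by a non-torsion section. The model examples are the QRT maps [Ts, Du]. Fix a fibre $C$, smooth or singular. This is the setting of [CDT, §2.2]. We also write $\varphi$ for the induced map on $\operatorname{Pic}X$.

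Put $\delta=-K_X$, $Q=\delta^\perp\subset\operatorname{Pic}X$ and $(u,v)=-u\cdot v$. Then $L=Q/\mathbb Z\delta$ is the lattice $E_8$. A *root* is a vector of norm 2. The isometries of $\operatorname{Pic}X$ fixing $\delta$ form the group $\widehat W=W(E_8^{(1)})$.

Let $Q_C\subset Q$ be the orthogonal complement of the components of $C$, and let $\mathrm{Cr}_C\subset\widehat W$ be the subgroup permuting their classes. The group $\mathbb G=\operatorname{Pic}^0C$ is an elliptic curve, $\mathbb C^\times$ or $\mathbb C$.

In Sakai's theory [Sa], a marked surface with anticanonical divisor of type $C$ has root variables $\chi\in\operatorname{Hom}(Q_C,\mathbb G)$. The group $\mathrm{Cr}_C$ acts birationally on the family of these surfaces, and on root variables by $\chi\mapsto\chi\circ g^{-1}$. The *deautonomization* of $\varphi$ along $C$ is the action of $\varphi\in\mathrm{Cr}_C$.

It is a *difference equation* on the locus where $\chi\circ\varphi^n$ depends linearly on $n$, namely
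$$\{\chi:\ \chi\circ(\varphi-1)^2=0\}.\tag{1}$$
Restriction to such a locus is called projective reduction [KNT]. The locus contains the parameter $\chi_0(v)=\mathcal O_C(v)$ of $X$ itself (see §3).

**Definition.** Let $Z$ be the connected component of (1) containing $\chi_0$. Its *symmetry group* $\operatorname{Sym}(Z)$ is its stabilizer in $\mathrm{Cr}_C$.

This is the notion of symmetry group used in [CDT, AHJN, DSSW]. A family is *unnodal* if no root vanishes identically on it. Its very general member then has no $(-2)$-curve disjoint from the anticanonical divisor.

### 1.2 Previous results

- The theorem of [CDT, §4.1] gives $\operatorname{Sym}(Z)=\widetilde W(D_6^{(1)})$ for one QRT map and a smooth fibre. For its square root, [CDT, §4.2] exhibits symmetries of type $(A_1+A_1+A_1)^{(1)}$, without proving that there are no others.
- Atkinson, Howes, Joshi and Nakazono [AHJN] found $W(F_4^{(1)})$ for one nodal elliptic family.
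- Shi [Sh1, Sh2] explained such groups by the normalizer theory of Coxeter groups. Further individual equations are treated in [GS, DSSW, DFS]. The last of these argues that the constraints and their symmetry group should be part of the classification data of a discrete Painlevé equation.
- Bershtein and Shchechkin [BS] classified foldings of $q$-Painlevé equations and computed the associated normalizers.

To my knowledge, there was no classification of the families $Z$ and no general determination of $\operatorname{Sym}(Z)$. We give both.

### 1.3 Results

For a fibre $C'$, let $T_{C'}\subset L$ be the root lattice spanned by its components, and put $T'=\bigoplus_{C'\ne C}T_{C'}$. Let $w$ be the action of $\varphi$ on $L$. Define
$$R=T'\cap(w-1)T'_{\mathbb Q},\qquad F=(L/R)_{\rm tors},\qquad \Lambda=R^\perp\subset L .$$
Then $T_C\subset\Lambda$. Let $\Delta_C$ be a system of simple roots of $T_C$, and let $O(\Lambda,\Delta_C)$ be its stabilizer in $O(\Lambda)$.

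**Theorem A.** *Let $X,\varphi,C$ be arbitrary as above.*

1. *We have $R\cong\bigoplus_iA_{h_i-1}$, where the $h_i$ are the lengths of the nontrivial cycles of $\varphi$ on the components of the fibres other than $C$. Up to $W(E_8)$, the sublattice $R$ is one of the 40 in Tables 1 and 2.*
2. *The family $Z$ is $\varphi$-stable and unnodal, of dimension $1+\operatorname{rk}\Lambda-\operatorname{rk}T_C$. The step $\chi(\delta)$ takes every value in $\mathbb G$ on $Z$.*
3. *With $N$ as in the tables, there is an exact sequence*
$$1\to N\to\operatorname{Sym}(Z)\to(\Lambda^*/T_C)\rtimes O(\Lambda,\Delta_C)\to1 .$$
*In particular, $\operatorname{Sym}(Z)/N\cong\Lambda^*\rtimes O(\Lambda)$ if $C$ is irreducible.*
4. *Each of the 40 types occurs with $C$ any prescribed smooth elliptic curve. For smooth $C$, the type and an embedding $F\hookrightarrow\mathbb G$ determine $Z$ up to $\widehat W$, and families of different types are not conjugate.*

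Below, $\langle a\rangle$ is the rank one lattice of norm $a$, and $[a,b,c]$ has Gram matrix $\begin{pmatrix}a&b\\b&c\end{pmatrix}$.

**Table 1. The 29 types with $F=0$. Here $N=1$.**

| $R$ | $\Lambda$ | $R$ | $\Lambda$ |
|---|---|---|---|
| $0$ | $E_8$ | $A_3+A_2$ | $A_2^\perp$ in $D_5$ |
| $A_1$ | $E_7$ | $A_4+A_1$ | $A_1^\perp$ in $A_4$ |
| $2A_1$ | $D_6$ | $A_5$ | $A_2+A_1$ |
| $A_2$ | $E_6$ | $2A_2+2A_1$ | $\langle6\rangle+\langle6\rangle$ |
| $3A_1$ | $D_4+A_1$ | $A_3+A_2+A_1$ | $A_1+\langle12\rangle$ |
| $A_2+A_1$ | $A_5$ | $2A_3$ | $\langle4\rangle+\langle4\rangle$ |
| $A_3$ | $D_5$ | $A_4+2A_1$ | $[4,2,6]$ |
| $4A_1$ | $4A_1$ | $A_4+A_2$ | $[2,1,8]$ |
| $A_2+2A_1$ | $A_1^\perp$ in $A_5$ | $A_5+A_1$ | $A_1+\langle6\rangle$ |
| $2A_2$ | $2A_2$ | $A_6$ | $[2,1,4]$ |
| $A_3+A_1$ | $A_3+A_1$ | $A_4+A_2+A_1$ | $\langle30\rangle$ |
| $A_4$ | $A_4$ | $A_4+A_3$ | $\langle20\rangle$ |
| $A_2+3A_1$ | $A_1+[4,2,4]$ | $A_6+A_1$ | $\langle14\rangle$ |
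| $2A_2+A_1$ | $A_2+\langle6\rangle$ | $A_7$ | $\langle8\rangle$ |
| $A_3+2A_1$ | $2A_1+\langle4\rangle$ | | |

**Table 2. The 11 types with $F\ne0$.** We view $F$ inside $R^*/R=\prod\mathbb Z_{h_i}$. The auxiliary group $H_0$ is defined in §5.

| $R$ | generators of $F$ | $\Lambda$ | $H_0$ | $N$ |
|---|---|---|---|---|
| $4A_1$ | $1111$ | $D_4$ | $\mathbb Z_2^2$ | $\mathbb Z_2^4$ |
| $4A_1+A_2$ | $11110$ | $[4,2,4]$ | $\mathbb Z_2^2$ | $\mathbb Z_2^4$ |
| $2A_3$ | $22$ | $2A_1$ | $\mathbb Z_2^2$ | $\mathbb Z_2^4$ |
| $A_5+A_1$ | $31$ | $A_2$ | $1$ | $\mathbb Z_2^2$ |
| $3A_2$ | $111$ | $A_2$ | $\mathbb Z_3$ | $\mathbb Z_3^3$ |
| $3A_2+A_1$ | $1110$ | $\langle6\rangle$ | $\mathbb Z_3$ | $\mathbb Z_3^3$ |
| $A_5+A_2$ | $22$ | $A_1$ | $1$ | $\mathbb Z_3^2$ |
| $2A_3+A_1$ | $111$ | $A_1$ | $\mathbb Z_2$ | $\mathbb Z_4^2\times\mathbb Z_2$ |
| $5A_1$ | $11110$ | $3A_1$ | $\mathbb Z_2^2$ | $\mathbb Z_2^3$ |
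| $6A_1$ | $111100,\ 001111$ | $2A_1$ | $\mathbb Z_2^2$ | $\mathbb Z_2^4$ |
| $A_5+2A_1$ | $310$ | $\langle6\rangle$ | $1$ | $\mathbb Z_2$ |

The theorem of [CDT] is the entry $R=2A_1$ with $C$ smooth. The lattice data $(R,F,\Lambda)$ are classical [Dy, OS]. What is new is the classification of the families and the determination of their groups. In §6 we deduce that the second group of [CDT] has index 4 in the full symmetry group.

Table 1 is also complete when no autonomous map is given.

**Theorem B.** *Let $C$ be smooth and let $\psi\in\widehat W$ be any element of infinite order. If the identity component of $\{\chi:\chi\circ(\psi-1)^2=0\}$ is unnodal, then it is conjugate to one of the 29 families of Table 1.*

We do not classify the other components of (1), or nodal families such as that of [AHJN].

## 2. Standard facts

For a sublattice $B\subset L$, let $\hat B$ be its preimage in $Q$. Let $\operatorname{Aff}(B)$ be the group of isometries of $\hat B$ fixing $\delta$.

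Choose a splitting $Q=L\oplus\mathbb Z\delta$, and identify $x\in B_{\mathbb R}$ with the functional $v+n\delta\mapsto(x,v)+n$. Then $\operatorname{Aff}(B)=B^*\rtimes O(B)$, acting affinely on $B_{\mathbb R}$ and on $B^*/B$. In particular $\widehat W=\operatorname{Aff}(L)$.

We use the following facts on lattices [Bo, Ni].

**(L1)** If $B$ is a root lattice, then $B\rtimes W(B)$ acts simply transitively on alcoves and trivially on $B^*/B$. The stabilizer of an alcove in $\operatorname{Aff}(B)$ is therefore isomorphic to $(B^*/B)\rtimes\operatorname{Aut}\Delta$, where $\Delta$ is the Dynkin diagram.

For $B=A_{n-1}$, the vertices of an alcove represent $B^*/B=\mathbb Z_n$ bijectively. The discriminant form is $q(a)=a(n-a)/n \bmod 2$, with pairing $-aa'/n\bmod1$.

**(L2)** In a finite or affine Weyl group, the pointwise stabilizer of a nonempty set is generated by the reflections it contains. The roots of a root lattice lying in a given subspace span a primitive sublattice.

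**(L3)** Let $M\subset L$ be primitive and $\Lambda=M^\perp$. Then $L\subset M^*\oplus\Lambda^*$ is the preimage of the graph of an isomorphism $M^*/M\cong\Lambda^*/\Lambda$ reversing the sign of $q$. Hence a pair in $\operatorname{Aff}(M)\times\operatorname{Aff}(\Lambda)$ belongs to $\widehat W$ exactly when its two affine actions on this finite group agree.

Put $T=T'\oplus T_C$. We use the following facts on elliptic surfaces [OS, SS].

**(E1)** The map $S\mapsto[S-O]$ identifies the Mordell–Weil group with $Q/\hat T=L/T$. Translations act trivially on this quotient.

**(E2)** The components of a reducible fibre $C'$ form a base of the affine root system in $\hat T_{C'}$. Those of multiplicity one form the group $T_{C'}^*/T_{C'}$, and the map $L/T\to T_{C'}^*/T_{C'}$ records which one a section meets. Translation by a section acts on this group by translation, and on $T_{C'}$ by an element of $W(T_{C'})$.

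**(E3)** Sections differing by a nonzero torsion section are disjoint. The map $x\mapsto\mathcal O_C(x-O)$ identifies the identity component of the smooth locus of $C$ with $\mathbb G$.

## 3. The family $Z$

Given a root sublattice $R\subset L$, we write $M=L\cap R_{\mathbb Q}$ and $F=M/R$. Let $\kappa:\hat M\to F$ be the quotient map. Inside $R^*/R$ we have $F^\perp=M^*/R$, so $M^*/M=F^\perp/F$.

The following lemma is the key step. Cyclically permuted diagrams of type $A$ also appear in the classification of foldings in [BS].

**Lemma 1.** *Let $B\subset L$ be a root lattice, and let $\psi\in\widehat W$ act on $B$ by an element $u\in W(B)$. Put*
$$U=(\psi-1)^2\hat B_{\mathbb Q},\qquad R=B\cap(u-1)B_{\mathbb Q}.$$
*Suppose that $U$ contains no root of $\hat B$. Then:*

(a) *$R=\bigoplus R_i$ with $R_i\cong A_{h_i-1}$, and each $\hat R_i$ has a base $\hat\Delta_i$ of affine roots that $\psi$ permutes cyclically.*

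(b) *Put $h=\operatorname{lcm}(h_i)$. There is a homomorphism $\ell:\hat M\to\mathbb Z$ with $\ell(\delta)=h$ and $\ell=h/h_i$ on $\hat\Delta_i$. It satisfies $\ell(\hat R)=\mathbb Z$ and $\ker\ell=Q\cap U$.*

(c) *$F^\perp$ contains an element $p$ each of whose coordinates generates the corresponding $\mathbb Z_{h_i}$.*

*Proof.* (a) By (L2), $u$ is a product of reflections in roots orthogonal to its fixed space, that is, in roots of $R$. These roots therefore span $R_{\mathbb Q}$, and by (L2) they generate $R$. Thus $R$ is a root lattice. The element $u\in W(R)$ preserves each irreducible summand $R_i$ and has no nonzero fixed vector in it.

Since $u$ has finite order, $(\psi-1)^2$ kills the generalized 1-eigenspace of $\psi$ in $\hat B_{\mathbb Q}$. So $U$ is the sum of the other generalized eigenspaces, and $\hat R_{\mathbb Q}=U\oplus\mathbb Q\delta$.

Let $b$ be the functional on $\hat R_{\mathbb Q}$ with kernel $U$ and $b(\delta)=1$. It is $\psi$-invariant and vanishes on no root of $\hat R$. Hence it lies in the interior of an alcove, which $\psi$ preserves. Let $\hat\Delta_i$ be the corresponding bases.

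The fixed space of $\psi$ in $(\hat R_i)_{\mathbb Q}$ is $\mathbb Q\delta$. So $\psi$ has a single orbit on the basis $\hat\Delta_i$. The only vertex-transitive affine ADE diagrams are the $A^{(1)}_{n}$, which proves (a).

(b) The elements of $\hat\Delta_i$ sum to $\delta$, so $b=1/h_i$ on $\hat\Delta_i$. Put $\ell=hb$.

The alcove has a vertex in $R$, and we choose the splitting so that this vertex is the origin. The origin is then an integral functional $o$ on $Q$, equal to 1 on one element of each $\hat\Delta_i$ and to 0 on the others. Therefore $\ell=\sum_{j=0}^{h-1}o\circ\psi^j$ on $\hat M$, and $\ell$ is integral. The numbers $h/h_i$ have greatest common divisor 1, so $\ell(\hat R)=\mathbb Z$. (If $R=0$, then $\ell(\delta)=h=1$.)

(c) Since $u\in W(R)$, the map $\psi$ acts on $R^*/R$ as a translation by some $p$. This $p$ is the image of a vector of $L$, so $p\in F^\perp$. As $\psi$ permutes the vertices of the $i$-th simplex transitively, the $i$-th coordinate of $p$ is a generator by (L1). ∎

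We return to $X,\varphi,C$.

**Proposition 2.** *Lemma 1 applies to $B=T'$ and $\psi=\varphi$, and the $h_i$ are the cycle lengths in Theorem A(1). There is an embedding $\iota:F\hookrightarrow\mathbb G$ with $\chi_0|_{\hat M}=\iota\kappa$. With $K=\ker\ell$,*
$$Z=\{\chi:\chi|_K=\iota\kappa|_K\}=\{\chi:\ \chi|_{\hat M}=\iota\kappa+t\,\ell\ \text{ for some }t\in\mathbb G\}.\tag{2}$$
*Moreover, Theorem A(2) holds.*

*Proof.* By (E2), $w|_{T'}\in W(T')$. The map $\varphi$ has finite order on $\hat T'$, so $U=(\varphi-1)\hat T'_{\mathbb Q}$, and every $\varphi$-orbit in $U$ sums to zero. A root of $\hat T'$ is, up to sign, a nonzero effective divisor. Its orbit cannot sum to zero, so Lemma 1 applies.

Up to a power of $x-1$, the characteristic polynomial of $w$ on $T'$ is $\prod(x^m-1)$, taken over the lengths $m>1$ of the cycles on fibre components. By Lemma 1(a) it is also $\prod(x^{h_i}-1)$, up to such a power. Comparing the roots of unity of highest order and cancelling, we see that the two lists of lengths agree.

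By (E1),
$$(\varphi-1)Q_C\subset\hat T\cap Q_C=\hat T'.$$
The character $\chi_0$ vanishes on $\hat T'$, because the other fibres are disjoint from $C$. Hence $\chi_0\varphi=\chi_0$, and $\chi_0$ lies in (1).

The same inclusion gives $(\varphi-1)^2(Q_C)_{\mathbb Q}=U$. So $K=Q\cap U$ is the saturation of $(\varphi-1)^2Q_C$, and
$$Z=\chi_0+\operatorname{Hom}(Q_C/K,\mathbb G).$$

Next let $v\in\hat M\setminus\hat R$. Since $M\cap T=R$, the class $v$ represents a nonzero torsion section $S$. Since $v\perp T_C$, the sections $S$ and $O$ meet the same component of $C$. Thus $v-(S-O)\in\hat T\cap Q_C=\hat T'$. By (E3),
$$\chi_0(v)=\mathcal O_C(S-O)\ne0 .$$
So $\chi_0|_{\hat M}$ has kernel exactly $\hat R$. This gives $\iota$ and (2).

The family is $\varphi$-stable because $\varphi$ preserves $K$ and $\chi_0$. Its dimension is $(9-\operatorname{rk}T_C)-\operatorname{rk}R$. In (2), $t$ is arbitrary and $\chi(\delta)=ht$. Finally, a root vanishing identically on $Z$ would lie in $K\cap\ker\kappa\subset U\cap\hat T'$, which contains no root. ∎

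## 4. The forty types

Call a root sublattice $R\subset L$ *admissible* if:

- all its summands have type $A$, and $\operatorname{rk}R\le7$;
- $F$ is generated by at most two elements;
- the conclusion of Lemma 1(c) holds.

The lattice $R$ of Theorem A is admissible. Indeed, $\operatorname{rk}T\le 7$ because there is a non-torsion section, and $F$ embeds in $\mathbb G$.

**Lemma 3.** *Up to $W(E_8)$, the admissible lattices are those of Tables 1 and 2.*

*Proof.* We use the classification of root sublattices of $E_8$ [Dy, OS]. Those of rank at most 7 with all summands of type $A$ form 46 conjugacy classes, including $0$. They are the 29 primitive lattices of Table 1, the 11 lattices of Table 2, and the imprimitive embeddings of
$$7A_1,\quad A_7,\quad A_3+2A_1,\quad A_3+3A_1,\quad A_3+4A_1,\quad A_3+2A_1+A_2 .$$
Apart from $7A_1$, where $F\cong\mathbb Z_2^3$, the lattices $\Lambda$ and the groups $F$ are tabulated in [OS]. The position of $F$ in $R^*/R$ is then forced, up to diagram automorphisms, by $q|_F=0$.

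The lattice $7A_1$ violates the second condition. In each of the other five displayed cases, $F$ contains an element $(4)$ or $(2,1,1,0,\dots)$. This element has order 2 and an odd number of nonzero coordinates. Each such coordinate contributes $1/2$ to the pairing with any $p$ whose coordinates are generators. Thus $p\notin F^\perp$, and the third condition fails.

For all entries of the tables, $p=(1,\dots,1)$ lies in $F^\perp$. ∎

This proves Theorem A(1).

**Lemma 4.** *Let $R$ be admissible and let $C$ be any smooth elliptic curve. There is a rational elliptic surface with section, having $C$ as a fibre, with $T=R$. For any $p$ as in Lemma 1(c), it has a non-torsion section $P$ with image $p$ in $R^*/R$. Translation by $P$ has type $R$.*

*Proof.* The group $Q/\hat R\cong\mathbb Z^{\operatorname{rk}\Lambda}\oplus F$ embeds in $\operatorname{Pic}^0C$. Choose $\chi_0:Q\to\operatorname{Pic}^0C$ with kernel $\hat R$. Extend it to a homomorphism from the rank 10 Picard lattice to $\operatorname{Pic}C$ that sends $v$ to a class of degree $v\cdot\delta$. The images of the standard basis give a plane embedding of $C$ and nine points on it. Blow up these points successively on $C$.

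Since $\chi_0(\delta)=0$, the result is an elliptic surface with fibre $C$. The last exceptional curve is a section. All fibre components lie in $\ker\chi_0$, so $T\subset R$.

Conversely, let $\alpha\in\hat R$ be a root such that $-\alpha$ is not effective. Consider
$$0\to\mathcal O(\alpha+K_X)\to\mathcal O(\alpha)\to\mathcal O_C\to0 .$$
Serre duality gives $h^2(\alpha+K_X)=0$, hence $h^1(\alpha)>0$ and $h^2(\alpha)=0$. The Euler characteristic of $\mathcal O(\alpha)$ is zero, so $\alpha$ is effective. As $\alpha\cdot\delta=0$, it is supported on fibres. Hence $T=R$.

The map $L/R\to F^\perp$ is onto, and its kernel contains $\Lambda\ne0$. So $p$ lifts to a non-torsion section $P$. By (E2), translation by $P$ permutes the components of each reducible fibre cyclically. It therefore has no nonzero fixed vector in $T$, and its type is $R$. ∎

*Proof of Theorem A(4).* Existence is Lemma 4. By (2), $Z$ is determined by $R$, $\iota$ and an alcove. All alcoves are conjugate under $R\rtimes W(R)$, which preserves $\kappa$.

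Conversely, $Z$ determines $K$ as the set of $v$ for which $\chi(v)$ is constant on $Z$. So it determines $\Lambda$. It also determines $\chi(K)\cong\kappa(K)$, and $\kappa(K)=F$ because $\ell(\hat R)=\mathbb Z$. The 40 pairs $(\Lambda,F)$ are pairwise non-isomorphic. ∎

*Proof of Theorem B.* Put $U=(\psi-1)^2Q_{\mathbb Q}$. The identity component is $\{\chi:\chi|_{Q\cap U}=0\}$. If it is unnodal, then $U$ contains no root, and Lemma 1 applies with $B=L$.

The resulting $R$ is primitive. Its rank is at most 7, since otherwise $\psi$ would permute a finite spanning set of $Q$ and have finite order. So $R$ is in Table 1, and by Lemma 1(b) the component is the family (2). ∎

## 5. The symmetry group

Fix an admissible $R$ and bases $\hat\Delta_i$, and hence $\ell$, $K$ and $\kappa$. Define
$$\Sigma=\{g\in\widehat W:\ gK=K,\ \ \kappa g=\kappa\text{ on }K\}.$$
By (2), $\operatorname{Sym}(Z)=\Sigma\cap\mathrm{Cr}_C$.

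An element of $\Sigma$ preserves $\hat M$, which is the saturation of $K+\mathbb Z\delta$. It therefore preserves $\hat\Lambda$. Let $\rho:\Sigma\to\operatorname{Aff}(\Lambda)$ be the restriction map, and put $N=\ker\rho$.

**Proposition 5.** *The map $\rho$ is onto, and $N$ is the group given in the tables.*

*Proof.* **Step 1: a homomorphism $c:\Sigma\to F$.** An element $g\in\Sigma$ preserves $\ell$, because it preserves $\ker\ell$ and $\delta$. The map $\kappa g-\kappa$ vanishes on $K$, so
$$\kappa(gv)=\kappa(v)+\ell(v)\,c(g)\qquad(v\in\hat M)\tag{3}$$
for a unique $c(g)\in F$. Since $\ell$ is invariant, $c$ is a homomorphism.

**Step 2: the kernel of $c$.** Let $\Gamma\subset\operatorname{Aff}(M)$ be the subgroup preserving both $\ell$ and $\kappa$. Let $H$ be the group of automorphisms of the Dynkin diagram of $R$ that fix $F$ pointwise. Diagram automorphisms act on $\prod\mathbb Z_{h_i}$ by sign changes and by permutations of isomorphic factors.

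An element of $\Gamma$ preserves $\hat R=\ker\kappa$ and the alcove with barycentre $\ell/h$. Conversely, consider an element of $\operatorname{Aff}(R)$ preserving this alcove. It lies in $\Gamma$ exactly when its translation part is in $M^*$ and its linear part fixes $F$ pointwise. By (L1),
$$\Gamma\cong F^\perp\rtimes H,$$
compatibly with the affine actions on $F^\perp/F$.

By (L3), $\ker c$ consists of the pairs in $\Gamma\times\operatorname{Aff}(\Lambda)$ whose affine actions on $F^\perp/F\cong\Lambda^*/\Lambda$ agree. Let $H_0$ be the kernel of
$$H\to O(F^\perp/F,q).\tag{4}$$
Then
$$N\cap\ker c\cong F\times H_0.\tag{5}$$
If (4) is onto, then $\Gamma$ induces every affine isometry of $F^\perp/F$, and so $\rho$ is onto.

**Step 3: the map (4) is onto.** First take Table 1, where $F=0$. We may treat each primary part of $R^*/R$ separately. Indeed, the only summand involving two primes is $A_5$. It occurs at most once, and its sign change is trivial on its 2-part.

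It suffices to check that in each primary part, the only elements with the same order and the same value of $q$ as a standard generator $e_i$ are the $\pm e_j$ with $h_j=h_i$. This is clear for cyclic groups of prime order. The remaining cases are as follows, with values taken mod 2.

- For $2A_2$, we have $q=2/3$ on the $\pm e_i$, and $q=4/3$ on the other nonzero elements.
- For $kA_1$ with $k\le4$, an element with $m$ nonzero coordinates has $q=m/2$. This is $1/2$ only for $m=1$.
- For $A_3+kA_1$ with $k\le2$, we have $q=\varepsilon+m/2$ with $\varepsilon\in\{0,3/4,1\}$ and $m\le2$. The values $3/4$ and $1/2$ occur only on the $\pm e_i$.
- For $2A_3$, $q$ is a sum of two numbers from $\{0,3/4,1\}$. It equals $3/4$ only on the $\pm e_i$.
- For $A_7$, we have $q(\pm1)=7/8$ and $q(\pm3)=15/8$.
- For the 2-part of $A_5+A_1$, the three nonzero elements have $q=3/2,\ 1/2,\ 0$.

A nontrivial diagram automorphism of $R$ acts nontrivially on $R^*/R$, so $H_0=1$. Also $c=0$, since $F=0$. This proves the proposition for Table 1.

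Now take Table 2.

- **$4A_1$.** The group $V=F^\perp/F\cong\mathbb Z_2^2$ has the three pair partitions as its nonzero elements. The map (4) is the usual surjection $S_4\to S_3$.
- **$5A_1$.** Here $F^\perp/F=V\oplus\mathbb Z_2$. The subgroup $V$ is the set where $q$ is integral, and $\mathbb Z_2$ is its orthogonal complement. So (4) is again $S_4\to S_3$.
- **$4A_1+A_2$.** The map (4) is $S_4\times\{\pm1\}\to S_3\times\{\pm1\}$.
- **$2A_3$.** The nonzero classes are $20,\ 11,\ 13$, with $q=1,\ 3/2,\ 3/2$. The target of (4) has order 2. The group $H$ is dihedral of order 8, and a single sign change swaps the last two classes. The kernel is generated by $-1$ and the transposition.
- **$6A_1$.** The nonzero classes are $110000,\ 101010,\ 011010$, with $q=1,\ 3/2,\ 3/2$. Here $H=S_2^3$, and each of its three transpositions swaps the last two classes.
- **$A_5+A_1$ and $A_5+2A_1$.** The group $F^\perp/F$ is $\mathbb Z_3$ or $\mathbb Z_6$, and $H=\{\pm1\}$ maps isomorphically onto the target.
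- **$3A_2$ and $3A_2+A_1$.** The group $F^\perp/F$ is $\mathbb Z_3$ or $\mathbb Z_6$, and $H=S_3$ acts on it by the sign character.
- **$A_5+A_2$ and $2A_3+A_1$.** Here $F^\perp/F=\mathbb Z_2$, so the target is trivial. The group $H$ is $1$ and $S_2$ respectively.

So $\rho$ is always onto, and $H_0$ is as listed.

**Step 4: $c=0$ in the last three rows of Table 2.** The lattice $hM^*$ is $O(M)$-invariant and is contained in $hR^*\subset R$. Its preimage in $\hat M$ is therefore $\Sigma$-invariant and is killed by $\kappa$. By (3), $\ell(v)c(g)=0$ for every $v$ in this preimage.

Since $2F=0$, it suffices to find such a $v$ with $\ell(v)$ odd. Take $\theta_i\in\hat\Delta_i$.

- For $5A_1$, take $v=\theta_5$, with $\ell(v)=1$.
- For $6A_1$, take $v=\theta_1+\theta_3+\theta_5$, with $\ell(v)=3$.
- For $A_5+2A_1$, take $v=3\theta_3$, with $\ell(v)=9$.

The classes of $v/h$ are $00001$, $101010$ and $001$, which lie in $F^\perp$ as required. So $c=0$, and $N\cong F\times H_0$ by (5).

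**Step 5: $c(N)=F$ in the first eight rows.** In these rows, $F=\langle\eta\rangle$ lies in the cyclic group of order $h$ generated by $p=(1,\dots,1)$. Up to conjugacy, $\Sigma$ depends only on $R$. So we may work on the surface of Lemma 4, with the $\hat\Delta_i$ being the sets of fibre components and $F$ the group of torsion sections.

For $0\le j<h/|F|$ and $f\in F$, let $S_{j,f}\in\operatorname{Pic}X$ be the class of the section $jP+f$. Put $B_j=\sum_fS_{j,f}$. For fixed $j$, these sections are disjoint $(-1)$-curves by (E3). Hence
$$\alpha_{j,f}=S_{j,f+\eta}-S_{j,f}$$
is a root. It lies in $\hat M$ and has $\kappa(\alpha_{j,f})=\eta$.

Translation by $\eta$ preserves $\ell$. For fixed $j$ it permutes the $\alpha_{j,f}$ transitively, and they sum to zero. Thus $\alpha_{j,f}\in K$.

Let $\sigma_j$ be the isometry that sends $S_{j,f}$ to $S_{j,f+\eta}$ for all $f$ and fixes the orthogonal complement of these classes:
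$$\sigma_j(v)=v-\sum_f(v\cdot S_{j,f})\,\alpha_{j,f}.$$
It is a product of reflections in the $\alpha_{j,f}$. So it lies in $\widehat W$, preserves $K$, and fixes $\hat\Lambda$ pointwise. For $v\in\hat M$,
$$\kappa(\sigma_jv)=\kappa(v)-(v\cdot B_j)\,\eta .$$

Each $B_k$ is invariant under translation by $\eta$. It is therefore orthogonal to every $\alpha_{j,f}$, and so is fixed by every $\sigma_j$. Consequently $\sigma=\prod_j\sigma_j$ satisfies
$$\kappa(\sigma v)=\kappa(v)-\Big(v\cdot\sum_jB_j\Big)\eta .$$

The $h$ sections $jP+f$ map bijectively onto $\langle p\rangle$. So exactly $h/h_i$ of them meet each component in $\hat\Delta_i$, which means that $v\cdot\sum_jB_j=\ell(v)$ on $\hat M$. Therefore $\sigma\in N$ and $c(\sigma)=-\eta$.

**Step 6: the structure of $N$ in the first eight rows.** Since $Q_{\mathbb Q}=K_{\mathbb Q}\oplus\hat\Lambda_{\mathbb Q}$, the group $N$ fixes pointwise the affine subspace $\{x\in L_{\mathbb R}:x|_K=0\}$. By (L2), $N\subset W(\Psi)$, where $\Psi$ is the finite system of roots in $K$.

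The map $\kappa$ is nonzero on every root of $\Psi$, and $F$ is cyclic of order $n\le4$. On each irreducible component of $\Psi$, it thus defines a point of $\frac1n$ times the weight lattice lying in the interior of an alcove. This forces the Coxeter number to be at most $n$. So all components have type $A$.

On a component with roots $\epsilon_a-\epsilon_b$, write $\kappa(\epsilon_a-\epsilon_b)=z_a-z_b$ with distinct $z_a\in F$. A permutation preserving $\kappa$ shifts all the $z_a$ by one element of $F$, and is determined by that element. Hence $N$ embeds in a power of $F$.

It follows that $N$ is abelian of exponent dividing $n$, so the surjection $c:N\to F$ splits. By (5), $N\cong F\times F\times H_0$, as listed. ∎

*Proof of Theorem A(3).* The components of $C$ lie in $\hat\Lambda$. So $\operatorname{Sym}(Z)=\rho^{-1}(G)$, where $G\subset\operatorname{Aff}(\Lambda)$ is the stabilizer of the set of components.

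The stabilizer of $\hat T_C$ in $\operatorname{Aff}(\Lambda)$ is $\Lambda^*\rtimes\big(W(T_C)\rtimes O(\Lambda,\Delta_C)\big)$. Its normal subgroup $T_C\rtimes W(T_C)$ acts simply transitively on the alcoves of $T_C$, and $G$ is the stabilizer of one alcove. Hence $G$ is isomorphic to the quotient $(\Lambda^*/T_C)\rtimes O(\Lambda,\Delta_C)$. Proposition 5 completes the proof. ∎

## 6. Examples

Here $C$ is smooth. We use the notation $H_x,H_y,E_i$ of [CDT] for the classes on the blown-up $\mathbb P^1\times\mathbb P^1$, and $e_i$ for the positions of the base points on $C$.

**The two equations of [CDT].** Their map is
$$\varphi(x,y)=\Big(\frac{(x-a)(x-a^{-1})}{y(x+a)(x+a^{-1})},\ x\Big).$$
Its reducible fibres are one of type $I_4$ and three of type $I_2$. The action on $\operatorname{Pic}X$ given in [CDT, §3.2] rotates the $I_4$ fibre by one step. It swaps the components of exactly two of the $I_2$ fibres.

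For $\varphi^2$ the cycle lengths are $(2,2)$, so $R=2A_1$. The family $Z$ is given by
$$e_1+e_2=e_5+e_6,\qquad e_3+e_4=e_7+e_8,$$
and $\operatorname{Sym}(Z)=\operatorname{Aff}(D_6)=\widetilde W(D_6^{(1)})$. This is their theorem.

For $\varphi$ the cycle lengths are $(4,2,2)$, so $R=A_3+2A_1$, which occurs only in Table 1. Therefore
$$\operatorname{Sym}(Z)=\operatorname{Aff}(2A_1+\langle4\rangle)\cong W(C_2^{(1)})\times W(A_1^{(1)}).$$
The lattice $\Lambda^*$ has covolume $1/4$ and $|O(\Lambda)|=16$. So this group has covolume $1/64$ on $\Lambda_{\mathbb R}$.

The group of [CDT, §4.2] is generated by two kinds of elements. The first are the reflections in $\beta^i$ and $\delta-\beta^i$, for three orthogonal vectors $\beta^i$ of norm 4. Their fundamental domain is a cube of volume $1/8$. The second is one involution preserving this cube. That group thus has covolume $1/16$, and **index 4** in the full symmetry group.

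**The general symmetric QRT map.** Take a general pencil of symmetric biquadratics, with the base points numbered $2i-1$ and $2i$ being mirror images. The half QRT map acts, up to inversion, by
$$H_x\mapsto4H_x+H_y-\textstyle\sum E_j,\qquad H_y\mapsto H_x,$$
$$E_{2i-1}\mapsto H_x-E_{2i},\qquad E_{2i}\mapsto H_x-E_{2i-1}$$
(cf. [CDT, Appendix B]).

The pencil is the pullback of a pencil of conics on $\operatorname{Sym}^2\mathbb P^1$. The three line pairs give three reducible fibres, and the map swaps the components of each. Modulo $\delta$ it fixes the five independent classes $E_{2i-1}-E_{2i}$ and $H_x-H_y$. Hence $R=3A_1$.

So its elliptic deautonomization is a difference equation on
$$e_1+e_2=e_3+e_4=e_5+e_6=e_7+e_8,$$
with full symmetry group $\operatorname{Aff}(D_4+A_1)\cong W(F_4^{(1)})\times W(A_1^{(1)})$.

**Other symmetry types.** By Table 1 and Lemma 4, the extended affine Weyl groups of types $E_7^{(1)}$, $E_6^{(1)}$, $D_5^{(1)}$, $A_5^{(1)}$ and $A_4^{(1)}$ are all full symmetry groups of unnodal elliptic difference Painlevé equations. The rows $A_5+A_1$ and $3A_2$ of Table 2 give extensions of $\operatorname{Aff}(A_2)\cong W(G_2^{(1)})$ by $\mathbb Z_2^2$ and $\mathbb Z_3^3$.
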